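\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\mH}{\mathcal H}
\newcommand{\mR}{\mathcal R}
\newcommand{\mD}{\mathcal D}
\newcommand{\mE}{\mathcal E}
\newcommand{\dom}{\mathsf D}
\newcommand{\nul}{\mathsf N}
\newcommand{\ran}{\mathsf R}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title[A variational proof of a quadratic estimate]{A variational proof of the quadratic estimate behind the Kato conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B25, 47A60, 47F10}
\keywords{Quadratic estimate, square root problem, Carleson measure, local $T(b)$ theorem}

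\begin{document}

\begin{abstract}
We give a short proof of the quadratic estimate of Auscher, Axelsson and McIntosh for operators $BD$, where $D$ is a self-adjoint differential operator of any order and $B$ is bounded and accretive on the range of $D$. The sectorial decomposition and the stopping-time argument of earlier proofs are not needed. The Carleson measure estimate comes from maximising a quadratic functional on each dyadic cube and adding up a telescoping series.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the following theorem of Auscher, Axelsson and McIntosh \cite[Theorem 1.1]{AAM}.

\begin{thm}\label{th:main}
Let $n,m,k\ge1$ and $\mH=L^2(\R^n,\C^m)$. If the operators $D$ and $B$ on $\mH$ satisfy {\rm(H1--6)} below, then
\begin{equation}\label{eq:main}
 \int_0^\infty\|t^kBD(I+t^{2k}BDBD)^{-1}u\|^2\,\frac{dt}t\lesssim\|u\|^2,\qquad u\in\mH .
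\end{equation}
\end{thm}

We write $\dom$, $\nul$, $\ran$ for domain, null space and range, and put $\mR=\overline{\ran(D)}$. The hypotheses are those of \cite{AAM}.
\begin{itemize}
\item[(H1)] $D$ is a constant coefficient differential operator, homogeneous of order $k$.
\item[(H2)] $D=D^*$.
\item[(H3)] $\|\nabla^ku\|\lesssim\|Du\|$ for $u\in\dom(D)\cap\mR$.
\item[(H4)] $B$ is bounded on $\mH$.
\item[(H5)] For some $\delta>0$, $\re(BDu,Du)\ge\delta\|Du\|^2$ for $u\in\dom(D)$.
\item[(H6)] For each $N$ there is $C_N$ such that, for $t>0$ and closed $E,F\subset\R^n$,
\[
 \|\one_E\,t^kBD(I+t^{2k}BDBD)^{-1}\one_F\|\le C_N\,(1+\dist(E,F)/t)^{-N}.
\]
\end{itemize}
Implicit constants depend only on $n$, $m$, $D$, $\|B\|$, $\delta$ and the $C_N$. Note that $D$ may have a null space and that $B$ need not be a multiplication operator.

For $k=1$ and multiplication operators $B$, the theorem goes back to \cite{AKMc}. Its consequences include the Kato conjecture for elliptic operators and systems \cite{AHLMcT,AHMcT}, the boundedness of the Cauchy integral on Lipschitz curves, and the solvability of certain boundary value problems. These deductions can be found in \cite{AAM}.

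The known proofs reduce \eqref{eq:main} to a Carleson measure estimate for a matrix-valued function $\gamma$, and obtain that estimate from test functions $b$. The difficulty is that a test function is built for one cube, and its averages over smaller cubes may degenerate. The established remedy has three steps. One splits the values of $\gamma$ into narrow sectors, stops at the cubes where the averages of $b$ become too large or turn away from the sector, and iterates over the stopping cubes.

We replace all three steps by Lemma \ref{lem:key}. On each cube we take the \emph{best} test function, the maximiser of a quadratic functional. Only its average over that same cube is needed, and this average cannot degenerate. The maximum grows when the cube is subdivided, and the increment controls $\gamma$. Since the maxima are bounded, the increments add up to the Carleson estimate.

The rest of the proof is also elementary. It uses no Hodge splitting for $BD$, no polynomials or cutoff functions, and no Poincar\'e inequality on annuli. Apart from basic Fourier and functional analysis, the one result we quote is Carleson's lemma.

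We use (H6) exactly as stated. In \cite{AAM} the decay is applied to the operators in (H6) composed on the right with $B$. This is legitimate for multiplication operators, the case of interest there, but it does not follow from (H1--6) in general. Section \ref{sec:range} deals with this point, and for multiplication operators it can be replaced by a few lines. Both facts are explained in Section \ref{sec:offdiag}. The whole proof is in Section \ref{sec:proof}, and credits are collected in Section \ref{sec:history}.

\section{Proof of the main theorem}\label{sec:proof}

For $f\in\mH$ and $s\in\R$, let $\|f\|_s=\||\xi|^s\hat f\|\in[0,\infty]$. By (H1,2), $D$ is a Fourier multiplier with homogeneous symbol and $\mR=\nul(D)^\perp$. Hence $\mR$ is invariant under translations, dilations and bounded scalar Fourier multipliers. Also $\|Dy\|\lesssim\|y\|_k$. Projecting $y$ orthogonally onto $\mR$ and using (H3), we get
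\begin{equation}\label{eq:H3}
 |(f,y)|\lesssim\|f\|_{-k}\|Dy\|,\qquad f\in\mR,\ \|f\|_{-k}<\infty,\ y\in\dom(D).
\end{equation}

\subsection{Resolvent estimates for $BD$}

Write $T=BD$.

\begin{lem}\label{lem:res}
For real $s\ne0$, the operator $I+isT:\dom(D)\to\mH$ is invertible, and
$\|(I+isT)^{-1}\|+|s|\,\|D(I+isT)^{-1}\|\lesssim1$.
\end{lem}

\begin{proof}
If $f=u+isTu$, then $\im(f,Du)=s\re(BDu,Du)$. So $\delta|s|\|Du\|\le\|f\|$, and then $\|u\|\lesssim\|f\|$. These bounds hold uniformly when $B$ is replaced by $(1-\tau)I+\tau B$, $0\le\tau\le1$. As $I+isD$ is onto, so is $I+isT$, by the method of continuity.
\end{proof}

Fix $\theta\in[1,2]$. For $j\in\Z$, put $s_j=(\theta2^{-j})^k$ and
\[
 \Phi_j=(I+s_j^2T^2)^{-1},\qquad \Psi_j=s_jT\Phi_j .
\]
We shall prove, uniformly in $\theta$, that
\begin{equation}\label{eq:discrete}
 \sum_j\|\Psi_ju\|^2\lesssim\|u\|^2,\qquad u\in\mH.
\end{equation}
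Integration against $d\theta/\theta$ then gives \eqref{eq:main}.

Both $\Phi_j$ and $\Psi_j$ are linear combinations of $(I\pm is_jT)^{-1}$. So all these operators commute, they are uniformly bounded, and $\|D\Phi_j\|+\|D\Psi_j\|\lesssim2^{jk}$. Since $I-\Phi_j=s_j^2T^2\Phi_j$, we have
\begin{equation}\label{eq:alg}
 \Psi_i\Phi_j=\frac{s_i}{s_j}\Phi_i\Psi_j,\quad
 \Psi_i(I-\Phi_j)=\frac{s_j}{s_i}(I-\Phi_i)\Psi_j,\quad
 \Phi_i(I-\Phi_j)=\frac{s_j}{s_i}\Psi_i\Psi_j .
\end{equation}
For $y\in\dom(D)$, the vectors $\Psi_jy=s_j\Phi_jTy$ and $(I-\Phi_j)y=s_j\Psi_jTy$ have norm $\lesssim2^{-jk}\|Dy\|$. Thus $\Phi_j\to I$ strongly as $j\to+\infty$. By duality, $\Psi_j^*$ and $I-\Phi_j^*$ map $\mH$ into $\mR$, and
\begin{equation}\label{eq:neg}
 \|\Psi_j^*u\|_{-k}+\|(I-\Phi_j^*)u\|_{-k}\lesssim2^{-jk}\|u\|.
\end{equation}

\subsection{Reduction to the range of $D$, and test functions}\label{sec:range}

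We work with
\[
 \Theta_j=\Psi_j\Phi_j^* .
\]
The factor $\Phi_j^*$ makes $\Theta_j$ small on rapidly oscillating elements of $\mR$. Say that a sequence of operators $U_j$ has \emph{off-diagonal decay} if, for each $N\ge0$,
\[
 \|\one_EU_j\one_F\|\lesssim_N(1+2^j\dist(E,F))^{-N}
\]
for all $j$ and all measurable sets $E,F$.

\begin{lem}\label{lem:theta}
The sequence $(\Theta_j)$ has off-diagonal decay, and $\|\Theta_jf\|\lesssim2^{jk}\|f\|_{-k}$ for $f\in\mR$.
\end{lem}

\begin{proof}
By (H6), $(\Psi_j)$ has off-diagonal decay. This property passes to adjoints. It also passes to products: if $\rho=\dist(E,F)$ and $G$ is the $\rho/2$-neighbourhood of $F$, insert $\one_G+\one_{G^c}$ between the two factors. So it is enough to treat $\Phi_j$, and we may assume $\rho\ge2^{-j}$. The last identity in \eqref{eq:alg} gives $\Phi_{i+1}-\Phi_i=(2^k-2^{-k})\Psi_i\Psi_{i+1}$. Summing over $i\ge j$ and using $\one_E\one_F=0$, we obtain, for $N\ge1$,
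\[
 \|\one_E\Phi_j\one_F\|\lesssim\sum_{i\ge j}(2^i\rho)^{-N}\lesssim(2^j\rho)^{-N}.
\]
The second assertion follows from \eqref{eq:H3} with $y=\Phi_j\Psi_j^*u$, $u\in\mH$.
\end{proof}

Given a sequence $h=(h_j)$ in $\mH$ with finitely many nonzero terms, write
\begin{equation}\label{eq:fj}
 \|h\|^2=\sum_j\|h_j\|^2,\qquad f_j=\sum_{i<j}\Psi_i^*h_i,\qquad f=\sum_i\Psi_i^*h_i\in\mR .
\end{equation}
By \eqref{eq:alg}, the $i$th term in
\[
 \Phi_j^*f-f_j=\sum_{i\ge j}(\Psi_i\Phi_j)^*h_i-\sum_{i<j}(\Psi_i(I-\Phi_j))^*h_i
\]
has norm $\lesssim2^{-k|i-j|}\|h_i\|$. Applying $\Psi_j$ and Young's inequality, we find
\begin{equation}\label{eq:ortho}
 \sum_j\|\Theta_jf-\Psi_jf_j\|^2\lesssim\|h\|^2 .
\end{equation}
We shall use this twice, each time together with the identity
\begin{equation}\label{eq:energy}
 \|v+\Psi_j^*h_j\|^2-\|v\|^2=2\re(\Psi_jv,h_j)+\|\Psi_j^*h_j\|^2 .
\end{equation}

\begin{prop}\label{prop:range}
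The estimate \eqref{eq:discrete} follows from
\begin{equation}\label{eq:goal}
 \sum_j\|\Theta_jf\|^2\lesssim\|f\|^2,\qquad f\in\mR .
\end{equation}
\end{prop}

\begin{proof}
Take $h_j=\Psi_ju$ for $|j|\le J$, and $h_j=0$ otherwise. Sum \eqref{eq:energy} with $v=f_j$, and use \eqref{eq:ortho} and \eqref{eq:goal}:
\[
 \|f\|^2\lesssim\|h\|\Big(\sum_j\|\Psi_jf_j\|^2\Big)^{1/2}+\|h\|^2\lesssim\|h\|\,\|f\|+\|h\|^2 .
\]
Hence $\|f\|\lesssim\|h\|$, and $\|h\|^2=(u,f)\lesssim\|u\|\,\|h\|$. Let $J\to\infty$.
\end{proof}

The next lemma supplies the test functions. It says that any $g\in\mR$ has a weakly small perturbation that satisfies \eqref{eq:goal} at small scales.

\begin{lem}\label{lem:test}
For $g\in\mR$ and $i,J\in\Z$, there is $b\in\mR$ with
\[
 \|b\|^2+\sum_{i\le j\le J}\|\Theta_jb\|^2\lesssim\|g\|^2,\qquad \|b-g\|_{-k}\lesssim2^{-ik}\|g\| .
\]
\end{lem}

\begin{proof}
Let $c=(1+\sup_j\|\Psi_j\|^2)^{-1}$. Starting from $b_i=\Phi_i^*g$, define
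\[
 h_j=-c\,\Psi_jb_j,\qquad b_{j+1}=b_j+\Psi_j^*h_j,\qquad i\le j\le J,
\]
and let $h_j=0$ for all other $j$. In the notation \eqref{eq:fj}, $b_j=\Phi_i^*g+f_j$. We take $b=\Phi_i^*g+f\in\mR$.

By \eqref{eq:energy}, $\|b_{j+1}\|^2\le\|b_j\|^2-c^{-1}\|h_j\|^2$. Therefore $\|b\|^2+\|h\|^2\lesssim\|g\|^2$, and the bound for $b-g$ follows from \eqref{eq:neg}. Finally, for $i\le j\le J$,
\[
 \Theta_jb=-c^{-1}h_j+(\Theta_jf-\Psi_jf_j)-\Psi_j(\Phi_i(I-\Phi_j))^*g .
\]
The last term has norm $\lesssim2^{-k(j-i)}\|g\|$ by \eqref{eq:alg}, and the middle one is controlled by \eqref{eq:ortho}.
\end{proof}

It remains to prove \eqref{eq:goal}. From now on, all we use about $\Theta_j$ is contained in Lemmas \ref{lem:theta} and \ref{lem:test}.

\subsection{Reduction to a Carleson measure}\label{sec:carleson}

Let $\Delta_j$ be the set of dyadic cubes of side $2^{-j}$. The letters $Q,R$ always denote dyadic cubes, and $\av f_Q$ is the mean of $f$ over $Q$. Let $S_jf$ be the function equal to $\av f_Q$ on each $Q\in\Delta_j$. Then
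\begin{equation}\label{eq:S}
 \|S_jf\|\lesssim2^{j/4}\|f\|_{-1/4}.
\end{equation}
Indeed, $v=S_jf$ is constant on the cubes of $\Delta_j$, so $\|v(\cdot+z)-v\|^2\lesssim\min(2^j|z|,1)\|v\|^2$. This gives
\[
 \|v\|_{1/4}^2\approx\int\|v(\cdot+z)-v\|^2\,\frac{dz}{|z|^{n+1/2}}\lesssim2^{j/2}\|v\|^2 ,
\]
and \eqref{eq:S} follows because $\|v\|^2=(f,v)\le\|f\|_{-1/4}\|v\|_{1/4}$.

By the translation and dilation invariance of $\mR$, the subspace
\[
 \mD=\{\av f_Q: f\in\mR\}\subset\C^m
\]
does not depend on $Q$. By Lebesgue's differentiation theorem, functions in $\mR$ take their values in $\mD$ almost everywhere.

Let $Q\in\Delta_j$. Write $u=\sum_{R\in\Delta_j}\one_Ru$ and use off-diagonal decay and the Cauchy--Schwarz inequality to get
\begin{equation}\label{eq:weight}
 \|\Theta_ju\|_{L^2(Q)}^2\lesssim\int|u(y)|^2\,(1+2^j\dist(y,Q))^{-n-3}\,dy .
\end{equation}
So $u\mapsto(\Theta_ju)|_Q$ extends by continuity to all $u$ for which the right side is finite, constants included. The \emph{principal part} of $\Theta_j$ on $Q$ is the linear map
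\[
 \gamma_Q:\mD\to L^2(Q,\C^m),\qquad \gamma_Qw=(\Theta_jw)|_Q .
\]
By \eqref{eq:weight}, $\|\gamma_Q\|^2\lesssim|Q|$. For $f\in\mR$, let $\Lambda_jf$ be the function equal to $\Theta_jf-\gamma_Q\av f_Q$ on each $Q\in\Delta_j$.

\begin{lem}\label{lem:ppa}
For $f\in\mR$, we have $\sum_j\|\Lambda_jf\|^2\lesssim\|f\|^2$.
\end{lem}

\begin{proof}
Apply \eqref{eq:weight} to $u=f-\av f_Q$, bound $|u(y)|^2$ by the mean of $|f(y)-f(x)|^2$ over $x\in Q$, and sum over $Q\in\Delta_j$. This gives
\[
 \|\Lambda_jf\|^2\lesssim2^{jn}\int\frac{\|f(\cdot+z)-f\|^2}{(1+2^j|z|)^{n+3}}\,dz\lesssim2^{-2j}\|f\|_1^2 .
\]
On the other hand, by Lemma \ref{lem:theta} and \eqref{eq:S},
\[
 \|\Lambda_jf\|\lesssim\|\Theta_jf\|+\|S_jf\|\lesssim2^{jk}\|f\|_{-k}+2^{j/4}\|f\|_{-1/4}.
\]
Split $f$ into its parts with frequencies $|\xi|\le2^j$ and $|\xi|>2^j$, which both lie in $\mR$. Using the first bound for the former and the second for the latter, we get
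\[
 \|\Lambda_jf\|^2\lesssim\int\min\big\{(2^{-j}|\xi|)^2,(2^{-j}|\xi|)^{-1/2}\big\}\,|\hat f(\xi)|^2\,d\xi .
\]
Now sum over $j$.
\end{proof}

The dyadic form of Carleson's lemma (see \cite{AT}) states that if $a_R\ge0$ and $\sum_{R\subset Q}a_R\le A|Q|$ for all $Q$, then $\sum_Ra_R|\av f_R|^2\lesssim A\|f\|^2$ for all $f\in L^2$. In view of Lemma \ref{lem:ppa}, \eqref{eq:goal} is thus reduced to
\begin{equation}\label{eq:carleson}
 \sum_{R\subset Q}\|\gamma_R\|^2\lesssim|Q|\qquad\text{for all }Q.
\end{equation}

\subsection{The $T(b)$ argument}\label{sec:tb}

Here is the main step. It holds for any family of linear maps $\gamma_R$ from a Hilbert space $\mD$ of finite dimension $d$ into Hilbert spaces.

\begin{lem}\label{lem:key}
Suppose that $\gamma_R=0$ for all $R$ of side less than $2^{-J}$, and define
\[
 \mE_Q(b)=\int_Q|b|^2+\sum_{R\subset Q}\|\gamma_R\av b_R\|^2,\qquad b\in L^2(Q,\mD).
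\]
Assume that for every $Q$ and every unit vector $w\in\mD$ there is $b\in L^2(Q,\mD)$ with
\begin{equation}\label{eq:testing}
 \re(\av b_Q,w)\ge\tfrac12,\qquad \mE_Q(b)\le K|Q| .
\end{equation}
Then $\sum_{R\subset Q}\|\gamma_R\|^2\le16\,dK^2|Q|$ for every $Q$.
\end{lem}

\begin{proof}
For $w\in\mD$, set
\[
 \mu_Q(w)=\max_{b\in L^2(Q,\mD)}\Big(2\re\int_Q(b,w)-\mE_Q(b)\Big).
\]
Since $\mE_Q^{1/2}$ is an equivalent Hilbert norm on $L^2(Q,\mD)$, the maximum is attained at the Riesz representative $b_{Q,w}$ of the functional $b\mapsto\int_Q(b,w)$ for this norm. Hence $M_Qw=\av{b_{Q,w}}_Q$ defines a linear map on $\mD$, and $\mu_Q(w)=|Q|(M_Qw,w)$. For $|w|=1$ we have
\begin{equation}\label{eq:bounds}
 \frac{|Q|}{4K}\le\mu_Q(w)\le|Q| .
\end{equation}
The upper bound holds because $2\re(b,w)-|b|^2\le1$ pointwise. For the lower bound, use $b/(2K)$ as a competitor, with $b$ from \eqref{eq:testing}. In particular, $M_Q$ is invertible and $\|M_Q^{-1}\|\le4K$.

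With $Q'$ running over the dyadic children of $Q$, we have
$\mE_Q(b)=\|\gamma_Q\av b_Q\|^2+\sum_{Q'}\mE_{Q'}(b|_{Q'})$.
Using the restrictions of $b_{Q,w}$ as competitors on the children therefore gives
\begin{equation}\label{eq:defect}
 \|\gamma_QM_Qw\|^2\le\sum_{Q'}\mu_{Q'}(w)-\mu_Q(w).
\end{equation}
Add these inequalities for all subcubes of $Q$ of side at least $2^{-J}$. The right side telescopes, so by \eqref{eq:bounds},
\[
 \sum_{R\subset Q}\|\gamma_RM_Rw\|^2\le|Q|,\qquad |w|=1 .
\]
Letting $w$ run over an orthonormal basis, we get $\sum_{R\subset Q}\|\gamma_RM_R\|^2\le d|Q|$. To conclude, note that $\|\gamma_R\|\le4K\|\gamma_RM_R\|$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:main}]
Fix $J$, and replace $\gamma_R$ by $0$ for the cubes of side less than $2^{-J}$. We verify \eqref{eq:testing} with $K$ independent of $J$. Then \eqref{eq:carleson} follows from Lemma \ref{lem:key} as $J\to\infty$.

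Let $Q\in\Delta_q$ and $w\in\mD$, $|w|=1$. There is $g\in\mR$ with $\av g_Q=w$ and $\|g\|^2\lesssim|Q|$. For the unit cube this holds because $\mD$ has finite dimension, and the general case follows by translation and dilation. Let $b$ be given by Lemma \ref{lem:test} with $i=q+L$, where $L\ge1$ is an integer. By \eqref{eq:S} and H\"older's inequality,
\begin{align*}
 |Q|^{1/2}|\av b_Q-w|\le\|S_q(b-g)\|
 &\lesssim2^{q/4}\,\|b-g\|_{-k}^{\frac1{4k}}\,\|b-g\|^{1-\frac1{4k}}\\
 &\lesssim2^{-L/4}|Q|^{1/2}.
\end{align*}
Fix $L$, depending only on the constants in the hypotheses, so that $|\av b_Q-w|\le\frac12$. This gives the first half of \eqref{eq:testing}. For the second half, use Lemmas \ref{lem:test} and \ref{lem:ppa}, and the uniform bound on $\Theta_j$ for the $L$ indices $q\le j<i$:
\[
 \mE_Q(b|_Q)\le\|b\|^2+2\sum_{q\le j\le J}\big(\|\Theta_jb\|^2+\|\Lambda_jb\|^2\big)\lesssim(1+L)|Q| .
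\]
This proves \eqref{eq:carleson}, hence \eqref{eq:goal}, \eqref{eq:discrete} and \eqref{eq:main}.
\end{proof}

\section{Historical comments}\label{sec:history}

The overall plan, a principal part approximation followed by a $T(b)$ argument, is inherited from earlier work. It comes from Coifman and Meyer \cite{CM} and Semmes \cite{S}, and was adapted to square roots by Auscher and Tchamitchian \cite{AT}. Section \ref{sec:carleson} is a condensed version of the reduction in \cite{AKMc,AAM}. Restricting the principal part to a subspace $\mD$ is an idea of \cite{AAH}, also used in \cite{AAM}. Test functions obtained by regularising with a resolvent, as at the start of Lemma \ref{lem:test}, go back to \cite{HMc,AHLMcT}. The duality in Proposition \ref{prop:range} is a standard device in McIntosh's theory \cite{Mc}.

The stopping-time argument entered the Kato problem in \cite{HMc}, and is related to Christ's local $T(b)$ theorem \cite{Ch}. The sectorial decomposition was introduced in \cite{HLMc} and extended to matrices in \cite{AHMcT}. Grau de la Herr\'an and Hofmann \cite{GH} turned this method into general local $T(b)$ theorems for square functions. Stopping times are still used at this step in the lecture notes \cite{EHMT}, in the shortened second order proof of \cite{BHSTW}, and in the recent paper \cite{N}.

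As a statement, Lemma \ref{lem:key} is a dyadic local $T(b)$ theorem of this known kind. What I believe to be new is its proof, which draws on two sources. The function $\mu_Q$ is modelled on the dual subadditive quantity of Armstrong and Smart in stochastic homogenisation \cite{AS,AKM}. There too one maximises a linear functional minus an energy with no boundary condition, and extracts information from the defect of subadditivity. Summing such defects over a dyadic tree is the Bellman function method of Nazarov, Treil and Volberg; see \cite{V}. In the language of control theory, \eqref{eq:defect} is a Riccati inequality.

The recursion in Lemma \ref{lem:test} is a relaxation of Kaczmarz type, with its usual energy inequality. I have not seen it, or the operators $\Psi_j\Phi_j^*$, used in this context before.

\section{On the off-diagonal hypothesis}\label{sec:offdiag}

This section is not needed for the proof of Theorem \ref{th:main}.

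\subsection{Multiplication operators}

If $B$ is a multiplication operator, one can skip Section \ref{sec:range} and take $\Theta_j=\Psi_jB$, as in \cite{AAM}. Off-diagonal decay is then immediate from (H6). If $f\in\mR$ and $\|f\|_{-k}<\infty$, then \eqref{eq:H3} gives $f=Dv$ with $\|v\|\lesssim\|f\|_{-k}$. As $\Theta_jf=s_j^{-1}(I-\Phi_j)v$, the conclusion of Lemma \ref{lem:theta} holds. For Lemma \ref{lem:test}, take $b=g-s_iD\Psi_iBg$. Then $\Theta_jb=\Psi_j\Phi_iBg$, which has norm $\lesssim2^{-k(j-i)}\|g\|$.

Sections \ref{sec:carleson} and \ref{sec:tb} now give \eqref{eq:goal}. This implies \eqref{eq:discrete}, because the Lax--Milgram theorem on $\mR$ writes any $u\in\mH$ as $Bf+u_0$ with $f\in\mR$, $\|f\|\lesssim\|u\|$ and $u_0\in\nul(D)$.

\subsection{An example}

In general, (H1--6) do not imply off-diagonal decay for $\Psi_jB$. Let $D=-i\sigma\cdot\nabla$ on $L^2(\R^3,\C^2)$, where $\sigma$ is the vector of Pauli matrices. By Hardy's inequality, there is a nonzero real $V\in C_c^\infty(\R^3)$ with $\|Vu\|\le\frac12\|Du\|$. Then $B=I+VD^{-1}$ satisfies (H4,5), and $T=D+V$ is self-adjoint and injective. Since $T$ has the same commutators with scalar functions as $D$, the commutator argument of \cite[Section 5]{AAM} gives (H6).

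However, the kernel of $D^{-1}$ is homogeneous of degree $-2$. Let $u_r$ be a fixed bump function with nonzero integral, translated by $(r,0,0)$. As $r\to\infty$, $r^2(B-I)u_r$ converges in $L^2$ to $Ve$ for some $e\in\C^2\setminus\{0\}$, and $\Psi_0(Ve)\ne0$. On a suitable fixed ball, the $L^2$ norm of $\Psi_0Bu_r$ is therefore comparable to $r^{-2}$.

\end{document}
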